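\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corol}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Supermodular spectral functions of principal submatrices\\ and matrix monotonicity of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

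\begin{abstract}
Friedland and Gaubert, and independently Audenaert, Hiai and Petz, proved that $I\mapsto\tr f(A[I])$ is supermodular when $A$ is hermitian and $f'$ is operator monotone. We determine exactly what each supermodularity inequality requires of $f$. If neither of the sets $I,J$ contains the other and $f$ is continuous, then
$\tr f(A[I])+\tr f(A[J])\le\tr f(A[I\cup J])+\tr f(A[I\cap J])$
holds for all hermitian $A$ with spectrum in a given interval if and only if $f$ is a primitive of a function that is matrix monotone of order $|I\cap J|+1$. The sizes of $I$ and $J$ play no role. In particular, order $m-1$ is necessary and sufficient for supermodularity on $m\times m$ matrices. The classification extends to functions with no regularity at all. The proof writes the difference of the two sides as an integral of Loewner matrices, which also yields optimal two-sided bounds. We give extensions to sums of matrices and to Hilbert space, and an application to greedy maximization.
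\end{abstract}

\section{Introduction and statement of the main result}\label{sec-intro}

For an integer $m\ge1$, write $[m]:=\{1,\dots,m\}$. A set function $w:2^{[m]}\to\R$ is \emph{supermodular} when
\[
w(I)+w(J)\le w(I\cup J)+w(I\cap J)\qquad\text{for all } I,J\subset[m],
\]
and \emph{submodular} when $-w$ is supermodular. The inequality has content only if $I$ and $J$ are \emph{incomparable}, that is, if neither contains the other. Such inequalities underlie many results in combinatorial optimization, among them the guarantee $1-e^{-1}$ for the greedy algorithm~\cite{NWF78}.

Throughout, $\cE\subset\R$ is an interval with nonempty interior. Let $\rH_m$ be the space of hermitian $m\times m$ matrices, $\rH_m(\cE)$ the set of those with spectrum in $\cE$, and $\preceq$ the Loewner order. The principal submatrix of $A$ with rows and columns in $I$ is $A[I]$. If $A\in\rH_m(\cE)$, the spectrum of $A[I]$ also lies in $\cE$. For $f:\cE\to\R$ we can thus define the \emph{defect}
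\[
\Delta_{I,J}(f,A):=\tr f(A[I\cup J])+\tr f(A[I\cap J])-\tr f(A[I])-\tr f(A[J]),
\]
where $\tr f(B)$ is the sum of the values of $f$ at the eigenvalues of $B$, and is $0$ for the empty matrix. We are interested in the inequality
\begin{equation}\label{e-main}
\Delta_{I,J}(f,A)\ge0 .
\end{equation}
Two cases are classical. For $f=-\log$ it is the determinantal inequality of Hadamard, Fischer and Kotelyanski\u\i. For $I\cap J=\emptyset$ it holds for all convex $f$, by majorization~\cite{Bha97}.

A function $g$ on an open interval is \emph{$n$-monotone}, or matrix monotone of order $n$, if $A\preceq B$ implies $g(A)\preceq g(B)$ for hermitian $n\times n$ matrices with spectra in that interval. This property implies the same one for smaller $n$, and $g$ is \emph{operator monotone} if it holds for all $n$. On any interval other than $\R$, different orders give different classes~\cite{HJT04}.

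Friedland and Gaubert~\cite[Theorem~1]{FG13} proved~\eqref{e-main} for all $I,J$ when $f$ is continuous and $f'$ is operator monotone on the interior of $\cE$. Audenaert, Hiai and Petz~\cite{AHP10} obtained this independently on the half-line. Petz conjectured that the hypothesis is necessary when matrices of all sizes are allowed. Lewin and Sabin~\cite{LS14} proved his conjecture in the setting of relative entropies, and Pascoe~\cite{Pas20} proved the analogous equivalence for sums of matrices. The equivalence for principal submatrices of all sizes is stated by Bilmes, Bhatt and Das~\cite{BBD26}, who attribute the necessity to~\cite{LS14}. These results concern operator monotonicity. They do not say which $f$ satisfy~\eqref{e-main} for a given size $m$, or for a given pair $I,J$. The proof in~\cite{FG13} reduces to the logarithm by Loewner's integral representation, which is not available at finite order.

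For $n\ge1$, let $\cF_n(\cE)$ be the set of convex functions $h:\cE\to\R$ for which there is an $n$-monotone function $g$ on the interior of $\cE$ with $h(y)-h(x)=\int_x^y g$ for all interior points $x,y$. So $\cF_1(\cE)$ consists of all convex functions. Members of $\cF_n(\cE)$ may jump upward at an endpoint of $\cE$. A function $\ell:\R\to\R$ is \emph{additive} if $\ell(x+y)=\ell(x)+\ell(y)$ for all $x,y$.

Our main theorem answers both questions, with no assumption on $f$.

\begin{theo}\label{theo-main}
Let $f:\cE\to\R$ be any function, let $I,J\subset[m]$ be incomparable, and put $k=|I\cap J|$. The following are equivalent.
\begin{itemize}
\item[(i)] Inequality~\eqref{e-main} holds for every $A\in\rH_m(\cE)$.
\item[(ii)] Inequality~\eqref{e-main} holds for every real symmetric $A\in\rH_m(\cE)$.
\item[(iii)] $f$ is the sum of a function in $\cF_{k+1}(\cE)$ and an additive function.
\end{itemize}
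Moreover, if $f\in\cF_{d+1}(\cE)$ for some $d\ge0$, then~\eqref{e-main} holds, whatever the value of $k$, for every $A\in\rH_m(\cE)$ such that $A[I\cap J]$ has at most $d$ distinct eigenvalues.
\end{theo}

An additive function that is measurable on an interval is linear. Hence, for measurable $f$, condition (iii) simply reads $f\in\cF_{k+1}(\cE)$. The case $k=0$ is the classical statement on convex functions. Already for $k=1$, a condition on $2\times2$ matrices gives an inequality for matrices of every size.

The largest intersection of two incomparable subsets of $[m]$ has $m-2$ elements, so we obtain the following.

\begin{corol}\label{coro-m}
Let $m\ge2$ and let $f:\cE\to\R$ be measurable. The function $I\mapsto\tr f(A[I])$ is supermodular for every $A\in\rH_m(\cE)$ if and only if $f\in\cF_{m-1}(\cE)$.\qed
\end{corol}

Requiring this for every $m$ gives back the theorem of~\cite{FG13,AHP10} and its converse.

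The paper is arranged as follows. In \S\ref{sec-proof} we establish an integral formula for the defect and deduce Theorem~\ref{theo-main}. In \S\ref{sec-sharp} we find the optimal bounds on the defect when $A[I\cap J]$ is prescribed, and we treat sums of matrices. Operators on a Hilbert space are considered in \S\ref{sec-hilbert}, and the greedy algorithm in \S\ref{sec-greedy}. Examples are collected in \S\ref{sec-further}.

\section{Proof of Theorem~\ref{theo-main}}\label{sec-proof}

We write $g[x_0,\dots,x_n]$ for divided differences, with repeated nodes allowed. If $g$ is of class $C^n$, this is a continuous function of the nodes, bounded in modulus by the maximum of $|g^{(n)}|/n!$ on their convex hull. If $g$ is a polynomial, then
\begin{equation}\label{e-cauchy}
g[x_0,\dots,x_n]=\frac1{2\pi\mathrm{i}}\oint\frac{g(z)\,dz}{(z-x_0)\cdots(z-x_n)},
\end{equation}
the integral being taken over a large circle. We shall use two published results.

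\smallskip\noindent
\emph{Loewner's criterion}~\cite{Loe34,Don74}. A $C^1$ function $g$ on an open interval is $n$-monotone if and only if the Loewner matrix $\Lambda_g(x_1,\dots,x_n):=(g[x_i,x_j])_{i,j=1}^n$ is nonnegative definite for all points $x_1,\dots,x_n$ of the interval. For $n\ge2$, every $n$-monotone function is $C^1$.

\smallskip\noindent
\emph{Ng's theorem}~\cite{Ng87,Pal20}. If a real function $f$ on an open interval satisfies
\begin{equation}\label{e-wright}
f(x)+f(a+b-x)\le f(a)+f(b)\qquad\text{whenever } a\le x\le b,
\end{equation}
then it is the sum of a convex function and an additive function.

\smallskip
Fix incomparable sets $I,J$ and write $\Delta$ for $\Delta_{I,J}$. The defect depends only on $A[I\cup J]$, and a matrix indexed by $I\cup J$ can be padded with a scalar block. So we may assume that $I\cup J=[m]$. Partition $A$ into blocks $A_{pq}$ according to
\[
L_1:=I\setminus J,\qquad L_2:=I\cap J,\qquad L_3:=J\setminus I .
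\]
Let $C:=A_{22}=\sum_{i=1}^d\lambda_iP_i$, where $\lambda_1,\dots,\lambda_d$ are the distinct eigenvalues of $C$ and the $P_i$ are its spectral projections. If $k=0$, then $d=0$ and all blocks involving $L_2$ are absent. Put
\begin{equation}\label{e-Q}
Q_0:=A_{13},\qquad Q_i:=A_{12}P_iA_{23}\quad(1\le i\le d),\qquad
\Gamma:=\big(\tr Q_iQ_j^*\big)_{i,j=0}^d .
\end{equation}

Until the end of Lemma~\ref{lem-weak}, we assume that $\cE$ is open and $f\in C^4(\cE)$, and we put $g:=f'$. For $x\in\cE$, define a real symmetric matrix $K(x)=(K_{ij}(x))_{i,j=0}^d$ by
\begin{equation}\label{e-K}
K_{00}=g[x,x],\qquad K_{0i}=K_{i0}=g[x,x,\lambda_i],\qquad K_{ij}=g[x,x,\lambda_i,\lambda_j]\quad(i,j\ge1).
\end{equation}
It depends continuously on $x$.

\begin{lemma}\label{lem-congr}
If $x\notin\{\lambda_1,\dots,\lambda_d\}$, then $K(x)$ is congruent to $\Lambda_g(x,\lambda_1,\dots,\lambda_d)$. Consequently, $K(x)\succeq0$ for all $x\in\cE$ if and only if $\Lambda_g(x,\lambda_1,\dots,\lambda_d)\succeq0$ for all $x\in\cE$.
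\end{lemma}
\begin{proof}
The recurrence for divided differences gives
\[
K_{0i}=\frac{g[x,\lambda_i]-g[x,x]}{\lambda_i-x},\qquad
K_{ij}=\frac{g[\lambda_i,\lambda_j]-g[x,\lambda_i]-g[x,\lambda_j]+g[x,x]}{(\lambda_i-x)(\lambda_j-x)} .
\]
Thus $K(x)$ is obtained from the Loewner matrix by subtracting row $0$ from each row $i\ge1$, dividing that row by $\lambda_i-x$, and then doing the same with the columns. The second assertion follows by continuity.
\end{proof}

The next formula is the heart of the argument. Its proof differentiates the logarithm of a determinant along a path of matrices, as is usual for trace formulas. The idea of detecting $n$-monotonicity from the number of poles of a rational function is taken from Hein\"avaara~\cite{Hei19}. The path below is chosen so that each term has only $2d+2$ poles, counted with multiplicity, however large $L_1$ and $L_3$ are.

\begin{prop}\label{prop-formula}
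Let $A\in\rH_m(\cE)$, and let $\Sigma$ be the convex hull of its spectrum. There is a measure $\Omega$ on $\Sigma$, with values in the nonnegative definite matrices of order $d+1$ and total mass $\Gamma$, such that for every $f\in C^4(\cE)$,
\begin{equation}\label{e-formula}
\Delta(f,A)=\int_\Sigma\tr\big(K(x)\,d\Omega(x)\big).
\end{equation}
\end{prop}
\begin{proof}
For $t\in[0,1]$, put $c=\sqrt t$, $s=\sqrt{1-t}$ and
\[
M(t):=\begin{pmatrix}
A_{11}&A_{12}&0&cA_{13}\\
A_{21}&C&0&cA_{23}\\
0&0&C&sA_{23}\\
cA_{31}&cA_{32}&sA_{32}&A_{33}
\end{pmatrix}.
\]
We have $M(t)=V^*(A\oplus A)V$ for the isometry
\[
V(\xi_1,\xi_2,\xi_2',\xi_3)=(\xi_1,\xi_2,c\,\xi_3)\oplus(0,\xi_2',s\,\xi_3),
\]
so the spectrum of $M(t)$ lies in $\Sigma$. Also $M(0)=A[I]\oplus A[J]$, while $M(1)$ is permutation similar to $A\oplus C$. Hence
\begin{equation}\label{e-ends}
\Delta(f,A)=\tr f(M(1))-\tr f(M(0)).
\end{equation}

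Let $|z|>\|A\|$, and write $z$ for $z\,\Id$. Put $\rho_0(z)=1$ and $\rho_i(z)=(z-\lambda_i)^{-1}$ for $i\ge1$, and define
\begin{align*}
Q(z)&:=A_{13}+A_{12}(z-C)^{-1}A_{23}=\sum_{i=0}^d\rho_i(z)Q_i,
\qquad Q^\#(z):=\sum_{i=0}^d\rho_i(z)Q_i^*,\\
S_p(z)&:=z-A_{pp}-A_{p2}(z-C)^{-1}A_{2p}\qquad(p=1,3).
\end{align*}
Since $c^2+s^2=1$, the Schur complement of the two middle blocks in $z-M(t)$ is
\[
\begin{pmatrix}S_1&-cQ\\-cQ^\#&S_3\end{pmatrix}.
\]
Therefore
\begin{equation}\label{e-det}
\det(z-M(t))=\det(z-C)^2\,\det S_1\,\det\big(S_3-tQ^\#S_1^{-1}Q\big).
\end{equation}
By the block inversion formula, $G_1:=S_1^{-1}$ is the $L_1$ diagonal block of $(z-A[I])^{-1}$, and $G_3:=(S_3-tQ^\#G_1Q)^{-1}$ is the $L_3$ diagonal block of $(z-M(t))^{-1}$.

Take the logarithmic derivative of~\eqref{e-det} with respect to $t\in(0,1)$. Using $\log\det(\Id-M/z)=-\sum_{n\ge1}\tr M^n/(nz^n)$, we get
\[
\sum_{n\ge1}\frac1{nz^n}\,\frac{d}{dt}\tr M(t)^n=\tr\big(G_3Q^\#G_1Q\big).
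\]
It follows that, for every polynomial $f$,
\begin{equation}\label{e-deriv}
\frac d{dt}\tr f(M(t))=\frac1{2\pi\mathrm{i}}\oint g(z)\tr\big(G_3Q^\#G_1Q\big)\,dz .
\end{equation}

Choose an orthonormal eigenbasis of $A[I]$, with eigenvalues $x_\alpha$, and let $u_\alpha$ be the $L_1$ components of its vectors. Choose an orthonormal eigenbasis of $M(t)$, with eigenvalues $y_\beta$, and let $v_\beta$ be the $L_3$ components of its vectors. Then
\[
G_1=\sum_\alpha\frac{u_\alpha u_\alpha^*}{z-x_\alpha},\qquad
G_3=\sum_\beta\frac{v_\beta v_\beta^*}{z-y_\beta}.
\]
Let $r^{\alpha\beta}\in\C^{d+1}$ be the vector with entries $r^{\alpha\beta}_i:=u_\alpha^*Q_iv_\beta$. We obtain
\[
\tr\big(G_3Q^\#G_1Q\big)=\sum_{\alpha,\beta}\sum_{i,j=0}^d
r^{\alpha\beta}_i\,\overline{r^{\alpha\beta}_j}\;\frac{\rho_i(z)\rho_j(z)}{(z-x_\alpha)(z-y_\beta)} .
\]
Now
\[
\frac1{(z-x)(z-y)}=\int_0^1\frac{d\sigma}{(z-(1-\sigma)x-\sigma y)^2},
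\qquad
\frac1{2\pi\mathrm{i}}\oint\frac{g(z)\rho_i(z)\rho_j(z)}{(z-x)^2}\,dz=K_{ij}(x),
\]
the second identity being~\eqref{e-cauchy}. So~\eqref{e-deriv} becomes
\begin{equation}\label{e-deriv2}
\frac d{dt}\tr f(M(t))=\int_0^1\sum_{\alpha,\beta}
(r^{\alpha\beta})^*K\big((1-\sigma)x_\alpha+\sigma y_\beta\big)\,r^{\alpha\beta}\,d\sigma .
\end{equation}

We define $\Omega$ by requiring that, for every continuous function $\phi$ on $\Sigma$,
\begin{equation}\label{e-Omega}
\int\phi\,d\Omega=\int_0^1\!\!\int_0^1\sum_{\alpha,\beta}
\phi\big((1-\sigma)x_\alpha+\sigma y_\beta\big)\,r^{\alpha\beta}(r^{\alpha\beta})^*\,d\sigma\,dt .
\end{equation}
To justify this, observe that for integers $a,b\ge0$,
\[
\sum_{\alpha,\beta}x_\alpha^ay_\beta^b\,r^{\alpha\beta}_i\,\overline{r^{\alpha\beta}_j}
=\tr\Big((A[I]^a)[L_1]\;Q_i\;(M(t)^b)[L_3]\;Q_j^*\Big).
\]
The case $a=b=0$ gives $\sum r^{\alpha\beta}(r^{\alpha\beta})^*=\Gamma$. The general case shows that the integrand in~\eqref{e-Omega} is independent of the bases and continuous in $(\sigma,t)$ when $\phi$ is a polynomial. By uniform approximation, the same holds for all continuous $\phi$. The right side of~\eqref{e-Omega} is nonnegative definite when $\phi\ge0$. By the Riesz representation theorem it defines a measure of the required kind, which does not depend on $f$.

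Integrating~\eqref{e-deriv2} over $t$ and using~\eqref{e-ends}, we get~\eqref{e-formula} for polynomials. Any $f\in C^4(\cE)$ is a uniform limit of polynomials on $\Sigma$, together with its first four derivatives, and both sides of~\eqref{e-formula} pass to the limit.
\end{proof}

The measure $\Omega$ can be concentrated near any point, and in any real direction.

\begin{lemma}\label{lem-weak}
Let $C\in\rH_k(\cE)$, $x\in\cE$ and $\gamma=(\gamma_0,\dots,\gamma_d)^\top\in\R^{d+1}$. For small $\eps>0$ there are matrices $A_\eps\in\rH_m(\cE)$, real if $C$ is real, such that $A_\eps[I\cap J]=C$, $\Gamma=\eps^4\gamma\gamma^\top$, and
\[
\lim_{\eps\to0}\eps^{-4}\Delta(f,A_\eps)=\gamma^\top K(x)\gamma .
\]
\end{lemma}
\begin{proof}
Choose $p\in L_1$ and $q\in L_3$, with coordinate vectors $e_p,e_q$. Choose unit eigenvectors $w_i$ of $C$ for the eigenvalues $\lambda_i$, real if $C$ is real. Let $A_\eps$ have diagonal blocks $x\,\Id$, $C$, $x\,\Id$, and
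\[
A_{12}=\eps\,e_p\sum_{i=1}^d\gamma_iw_i^*,\qquad
A_{23}=\eps\sum_{i=1}^dw_ie_q^*,\qquad
A_{13}=\eps^2\gamma_0\,e_pe_q^* .
\]
For small $\eps$, the spectra of these matrices stay in a fixed compact subinterval of $\cE$. We have $Q_i=\eps^2\gamma_i\,e_pe_q^*$ for $0\le i\le d$, so $r^{\alpha\beta}=\eps^2(u_\alpha^*e_p)(e_q^*v_\beta)\gamma$. By~\eqref{e-Omega}, $\Omega=\eps^4\gamma\gamma^\top\nu_\eps$ for a probability measure $\nu_\eps$. By convexity of the square,
\[
\int(\xi-x)^2d\nu_\eps(\xi)\le\frac12\int_0^1\Big(\sum_\alpha|u_\alpha^*e_p|^2(x_\alpha-x)^2+\sum_\beta|e_q^*v_\beta|^2(y_\beta-x)^2\Big)dt .
\]
The two sums are the squared norms of column $p$ of $A_\eps[I]-x\,\Id$ and of column $q$ of $M(t)-x\,\Id$. They are $O(\eps^2)$, uniformly in $t$. Thus $\nu_\eps$ tends weakly to the point mass at $x$, and the lemma follows from~\eqref{e-formula} and the continuity of $K$.
\end{proof}

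We now return to a general interval $\cE$. Regularity is removed by smoothing, as in~\cite{Pas20}. Fix an even smooth function $\varphi\ge0$ of integral $1$, supported in $[-1,1]$. Let $\cE_\eta$ be the open interval of points $x$ such that $[x-\eta,x+\eta]$ lies in the interior of $\cE$. For convex $h$ and $x\in\cE_\eta$, put
\[
h_\eta(x):=\int h(x-\eta s)\varphi(s)\,ds .
\]
This function is smooth. At each interior point of $\cE$ we have $h_\eta\to h$ and $h_\eta'\to\frac12(h'_-+h'_+)$ as $\eta\to0$, where $h'_\pm$ are the one-sided derivatives.

\begin{proof}[Proof of Theorem~\ref{theo-main}]
We begin with the last assertion. Let $h\in\cF_{d+1}(\cE)$, and suppose that $C$ has at most $d$ distinct eigenvalues. Since the classes $\cF_n(\cE)$ decrease with $n$, we may assume that it has exactly $d$.

Suppose first that the spectrum of $A$ is interior to $\cE$. The function $h_\eta'$ is an average of translates of a $(d+1)$-monotone function, so it is $(d+1)$-monotone on $\cE_\eta$. By Loewner's criterion and Lemma~\ref{lem-congr}, the matrices $K(x)$ associated with $h_\eta$ are nonnegative definite. Proposition~\ref{prop-formula} gives $\Delta(h_\eta,A)\ge0$ for small $\eta$, whence $\Delta(h,A)\ge0$.

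In general, convexity allows us to write $h=\bar h+\sum_e\kappa_e\mathbf 1_{\{e\}}$, where $\bar h\in\cF_{d+1}(\cE)$ is continuous, $e$ runs over the endpoints that belong to $\cE$, and $\kappa_e\ge0$. Let $x_0$ be an interior point. Applying the previous case to $(1-\tau)A+\tau x_0\Id$ and letting $\tau\searrow0$, we get $\Delta(\bar h,A)\ge0$. For an endpoint $e$, one of the matrices $\pm(A-e\,\Id)$ is the Gram matrix of some vectors $a_1,\dots,a_m$. Then
\[
\tr\mathbf 1_{\{e\}}(A[S])=|S|-\dim\operatorname{span}\{a_i:i\in S\},
\]
which is a supermodular function of $S$. Hence $\Delta(h,A)\ge0$.

If $\ell$ is additive, then $\tr\ell(A[S])=\sum_{i\in S}\ell(a_{ii})$, so $\Delta(\ell,A)=0$. As $C$ has at most $k$ distinct eigenvalues, (iii) implies (i). Clearly (i) implies (ii).

Assume (ii). Let $a\le x\le b$ be points of $\cE$. The real symmetric $2\times2$ matrix with diagonal entries $x$, $a+b-x$ and off-diagonal entry $\sqrt{(x-a)(b-x)}$ has eigenvalues $a,b$. Place it in rows and columns $p\in L_1$, $q\in L_3$, and pad it with a scalar block. Then~\eqref{e-main} is exactly~\eqref{e-wright}. By Ng's theorem there is an additive $\ell$ such that $h:=f-\ell$ is convex on the interior of $\cE$. The function $h$ still satisfies (ii) and~\eqref{e-wright} on $\cE$. If $a\in\cE$ is the left endpoint, fix an interior point $b$ and let $x\searrow a$ in~\eqref{e-wright}. This gives $\limsup_{x\searrow a}h(x)\le h(a)$. The right endpoint is treated in the same way, so $h$ is convex on $\cE$.

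Since $\Delta(h_\eta,A)=\int\Delta(h,A-\eta s\,\Id)\varphi(s)\,ds$, the function $h_\eta$ satisfies (ii) on $\cE_\eta$. Apply Lemma~\ref{lem-weak} to $h_\eta$, with $C$ a real diagonal matrix having any $k$ distinct eigenvalues in $\cE_\eta$. We find that $K(x)\succeq0$ for all $x\in\cE_\eta$. By Lemma~\ref{lem-congr} and continuity, all Loewner matrices of $h_\eta'$ of order $k+1$ are nonnegative definite. So $h_\eta'$ is $(k+1)$-monotone on $\cE_\eta$. This property passes to the pointwise limit $\frac12(h'_-+h'_+)$, of which $h$ is a primitive. Thus $h\in\cF_{k+1}(\cE)$, which is (iii).
\end{proof}

\section{Sharp inequalities for a prescribed submatrix and for sums}\label{sec-sharp}

Proposition~\ref{prop-formula} assumes no monotonicity, so it also measures by how much~\eqref{e-main} holds or fails. With the notation of~\eqref{e-Q} and the Frobenius norm, put
\[
N(A):=\tr\Gamma=\|A_{13}\|_F^2+\sum_{i=1}^d\|A_{12}P_iA_{23}\|_F^2 .
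\]

\begin{theo}\label{theo-sharp}
Let $\cE$ be open, $f\in C^4(\cE)$, and let $I,J\subset[m]$ be incomparable with $|I\cap J|=k$. Fix $C\in\rH_k(\cE)$, with distinct eigenvalues $\lambda_1,\dots,\lambda_d$, and let $A$ range over the matrices in $\rH_m(\cE)$ with $A[I\cap J]=C$. If $N(A)=0$, then $\Delta_{I,J}(f,A)=0$. Furthermore,
\begin{equation}\label{e-sharp}
\inf_{N(A)>0}\frac{\Delta_{I,J}(f,A)}{N(A)}=\inf_{x\in\cE}\lambda_{\min}(K(x)),\qquad
\sup_{N(A)>0}\frac{\Delta_{I,J}(f,A)}{N(A)}=\sup_{x\in\cE}\lambda_{\max}(K(x)).
\end{equation}
In particular,~\eqref{e-main} holds for all such $A$ if and only if $\Lambda_{f'}(x,\lambda_1,\dots,\lambda_d)\succeq0$ for every $x\in\cE$.
\end{theo}
\begin{proof}
By~\eqref{e-formula}, the defect lies between $N(A)\min_{\Sigma}\lambda_{\min}(K)$ and $N(A)\max_{\Sigma}\lambda_{\max}(K)$. Conversely, take for $\gamma$ a real unit eigenvector of $K(x)$ in Lemma~\ref{lem-weak}. Then $N(A_\eps)=\eps^4$, and the ratio in~\eqref{e-sharp} tends to the corresponding eigenvalue. The last assertion follows from Lemma~\ref{lem-congr}.
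\end{proof}

The same proof shows that if $K(x)$ is positive definite for all $x\in\cE$, then equality holds in~\eqref{e-main} exactly when $A_{13}=0$ and $A_{12}P_iA_{23}=0$ for all $i$. An earlier study of the equality case is in~\cite{AHP10}.

We turn to sums. The inequality below is due to Rotfel'd~\cite{Rot69} when $Z=0$ and $f$ is convex. It was proved by Sagnol~\cite{Sag13} on the half-line, and by Pascoe~\cite{Pas20} on any open interval, when $Z$ is arbitrary and $f'$ is operator monotone. The following statement connects these two extremes.

\begin{theo}\label{theo-sum}
Let $d\ge1$ and $f\in\cF_d(\cE)$. Let $X,Y\succeq0$ and $Z$ be hermitian matrices of any order $n$, with $Z,\,Z+X+Y\in\rH_n(\cE)$. If $Z$ has at most $d$ distinct eigenvalues, then
\begin{equation}\label{e-sum}
\tr f(Z+X)+\tr f(Z+Y)\le\tr f(Z+X+Y)+\tr f(Z).
\end{equation}
Conversely, a continuous function satisfying~\eqref{e-sum} for all such matrices of order $n=d$ belongs to $\cF_d(\cE)$.
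\end{theo}
\begin{proof}
After translating $\cE$ and adding a constant to $f$, we may assume that $\lambda_{\min}(Z)=0$ and $f(0)=0$. Write $Z=WW^*$, where the columns of $W$ are linearly independent. Then $W^*W$ has at most $d-1$ distinct eigenvalues. Let $G$ be the block row $(X^{1/2}\;\;W\;\;Y^{1/2})$, and let $A=G^*G$. Let $I$ index the first two blocks and $J$ the last two. The matrices $A$, $A[I]$, $A[J]$, $A[I\cap J]$ have the same nonzero eigenvalues as $Z+X+Y$, $Z+X$, $Z+Y$, $Z$, respectively. So $A$ has its spectrum in $\cE$, and the last assertion of Theorem~\ref{theo-main} gives~\eqref{e-sum}.

For the converse we follow~\cite{Pas20}. Scalar matrices give~\eqref{e-wright}, so $f$ is convex. Each $f_\eta$ inherits~\eqref{e-sum}. Taking $Y=\tau ww^*$ and differentiating at $\tau=0$, we get $w^*f_\eta'(Z)w\le w^*f_\eta'(Z+X)w$ for every $w\in\C^d$. Hence $f_\eta'$ is $d$-monotone, and we let $\eta\to0$.
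\end{proof}

\section{Supermodularity for subspaces of a Hilbert space}\label{sec-hilbert}

Let $\cH$ be a separable complex Hilbert space. For a closed subspace $\U$, let $P(\U)$ be the orthogonal projection onto $\U$, and let $A(\U)$ be the compression to $\U$ of a bounded self-adjoint operator $A$. For finite dimensional subspaces, the counterpart of~\eqref{e-main} is
\begin{equation}\label{e-subspace}
\tr f(A(\U))+\tr f(A(\V))\le\tr f(A(\U+\V))+\tr f(A(\U\cap\V)).
\end{equation}

\begin{theo}\label{theo-subspace}
Let $f:\cE\to\R$ be continuous and nonconstant, and let $\U,\V$ be finite dimensional subspaces, neither containing the other. Then~\eqref{e-subspace} holds for every bounded self-adjoint $A$ with spectrum in $\cE$ if and only if $P(\U)$ and $P(\V)$ commute and $f\in\cF_{k+1}(\cE)$, where $k=\dim(\U\cap\V)$.
\end{theo}
\begin{proof}
If the projections commute, then $\U+\V$ has an orthonormal basis containing bases of $\U$ and of $\V$, and Theorem~\ref{theo-main} applies.

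Suppose that they do not commute, and put $D:=P(\U+\V)+P(\U\cap\V)-P(\U)-P(\V)$. Then $P(\U)D=P(\U\cap\V)-P(\U)P(\V)$ is not self-adjoint, so $D\ne0$. If $f$ is smooth, $x$ is interior to $\cE$ and $A=x\,\Id+\tau D$, the right side of~\eqref{e-subspace} minus the left side is $\tau f'(x)\tr D^2+O(\tau^2)$. As $\tau$ may have either sign,~\eqref{e-subspace} forces $f'(x)=0$. For continuous $f$, this applies to each smoothing $f_\eta$, so $f$ is constant, a contradiction.
\end{proof}

In~\cite[Theorem~5]{FG13}, inequality~\eqref{e-subspace} is stated for all pairs of finite dimensional subspaces. The argument there uses an orthonormal basis adapted to both subspaces, which exists only when the projections commute. Theorem~\ref{theo-subspace} shows that this restriction is needed.

Since Theorem~\ref{theo-main} does not involve the sizes of $L_1$ and $L_3$, these blocks may be infinite dimensional, and $A$ need not be compact. Given an orthogonal decomposition $\cH=\cH_1\oplus\cH_2\oplus\cH_3$, put
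\[
A':=A(\cH_1\oplus\cH_2)\oplus A_{33},\qquad A'':=A_{11}\oplus A(\cH_2\oplus\cH_3),\qquad B:=A_{11}\oplus A_{22}\oplus A_{33},
\]
and $D(f,A):=f(A)-f(A')-f(A'')+f(B)$. In finite dimension, $\tr D(f,A)$ is the defect.

\begin{theo}\label{theo-infinite}
Let $\cE$ be open, $1\le k=\dim\cH_2<\infty$, and $f\in\cF_{k+1}(\cE)$. Let $A$ be bounded and self-adjoint, with spectrum in $\cE$ and with $A_{13}$ of trace class. Then $D(f,A)$ is of trace class and $\tr D(f,A)\ge0$.
\end{theo}
\begin{proof}
By Loewner's criterion, $f\in C^2(\cE)$. Let $\Sigma$ be the convex hull of the spectrum of $A$, and let $\Sigma'\subset\cE$ be a compact interval containing $\Sigma$ in its interior. For self-adjoint $S,T$ with spectra in $\Sigma$ and $\psi\in C^2(\cE)$, the trace norm satisfies
\begin{equation}\label{e-lip}
\|\psi(S)-\psi(T)\|_1\le \kappa\,\|\psi\|_{C^2(\Sigma')}\|S-T\|_1,
\end{equation}
where $\kappa$ depends only on $\Sigma$ and $\Sigma'$. Indeed, multiply $\psi$ by a fixed cutoff function, use Fourier inversion and the bound $\|e^{\mathrm{i}\xi S}-e^{\mathrm{i}\xi T}\|_1\le|\xi|\,\|S-T\|_1$, and estimate $\int|\xi\hat\psi(\xi)|\,d\xi$ by the Cauchy--Schwarz inequality. Each of $A,A',A''$ differs from $B$ by an operator of trace class, so $D(f,A)$ is of trace class.

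Choose finite rank orthogonal projections $\Pi_n$ that respect the decomposition, fix $\cH_2$, and tend strongly to $\Id$. Let $x_0\in\Sigma$ and $A_n:=\Pi_nA\Pi_n+x_0(\Id-\Pi_n)$, and form $A_n',A_n'',B_n$ from $A_n$ as above. Then $\tr D(f,A_n)$ is the defect of the matrix $A(\Pi_n\cH)$, which is nonnegative by Theorem~\ref{theo-main}.

We have $A_n\to A$ and $B_n\to B$ strongly, and $A_n-B_n=\Pi_n(A-B)\Pi_n\to A-B$ in trace norm. Therefore
\[
A_n^j-B_n^j=\sum_{i=0}^{j-1}A_n^i(A_n-B_n)B_n^{j-1-i}\longrightarrow A^j-B^j
\]
in trace norm, and likewise for $A'$ and $A''$. So $D(\psi,A_n)\to D(\psi,A)$ in trace norm for polynomials $\psi$. By~\eqref{e-lip}, which applies uniformly in $n$, this extends to $\psi=f$.
\end{proof}

\section{Greedy maximization of spectral functions}\label{sec-greedy}

Let $w(S):=\tr f(A[S])$, and consider the maximization of $w$ over sets of at most $r$ elements, where $1\le r\le m$. The greedy algorithm starts from $S_0=\emptyset$ and obtains $S_{j+1}$ from $S_j$ by adding an index that maximizes $w$. The analysis of~\cite{NWF78} only needs pairs of sets whose intersection is one of the $S_j$. Hence the order of monotonicity required depends on the budget $r$ and not on $m$.

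\begin{prop}\label{prop-greedy}
Let $f:\cE\to[0,\infty)$ be nondecreasing, with $-f\in\cF_r(\cE)$. For every $m\ge r$ and every $A\in\rH_m(\cE)$,
\[
w(S_r)\ge\big(1-(1-1/r)^r\big)\max_{|S|\le r}w(S)\ge(1-e^{-1})\max_{|S|\le r}w(S).
\]
\end{prop}
\begin{proof}
By interlacing, $w$ is nondecreasing. Let $O$ be an optimal set, let $j<r$, and write $O\setminus S_j=\{o_1,\dots,o_l\}$. The sets $S_j\cup\{o_1,\dots,o_{i-1}\}$ and $S_j\cup\{o_i\}$ meet in $S_j$, which has at most $r-1$ elements. Apply Theorem~\ref{theo-main} to $-f$ and these pairs, and sum over $i$:
\[
w(O)-w(S_j)\le w(S_j\cup O)-w(S_j)\le\sum_{i=1}^l\big(w(S_j\cup\{o_i\})-w(S_j)\big)\le r\big(w(S_{j+1})-w(S_j)\big).
\]
Thus $w(O)-w(S_{j+1})\le(1-1/r)(w(O)-w(S_j))$, and the result follows from $w(S_0)=0$.
\end{proof}

\section{Examples and further comments}\label{sec-further}

For explicit functions, the order of monotonicity can be found from the criterion of Dobsch and Donoghue~\cite{Don74,Hei19}: a smooth function $g$ on an open interval is $n$-monotone if and only if
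\[
H_n(x):=\Big(\frac{g^{(i+j-1)}(x)}{(i+j-1)!}\Big)_{i,j=1}^n\succeq0
\]
at every point $x$. Note that $K(x)=H_2(x)$ when $C=x\,\Id$ and $k\ge1$.

The first example shows that Theorem~\ref{theo-main} gives inequalities, in every size, for functions not covered by operator monotonicity.

\begin{example}
Let $f(t)=6t^2+t^4$ and $g=f'$. Then
\[
H_2(x)=\begin{pmatrix}12+12x^2&12x\\12x&4\end{pmatrix},\qquad\det H_2(x)=48(1-2x^2).
\]
So~\eqref{e-main} holds for hermitian matrices of any size whenever $|I\cap J|\le1$ and $\|A\|\le1/\sqrt2$. For incomparable sets with $|I\cap J|=1$, the constant $1/\sqrt2$ is best possible. The matrix $H_3(x)$ has entry $0$ in position $(3,3)$ and entry $4$ in position $(1,3)$, so it is never nonnegative definite. Hence, for incomparable sets with $|I\cap J|\ge2$, the inequality fails for some matrices of arbitrarily small norm.
\end{example}

\begin{example}
Let $f(t)=t^p$ on $(0,\infty)$ and $g=f'$. Then
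\[
\det H_2(x)=\tfrac1{12}\,p^3(p-1)^2(2-p)\,x^{2p-6},
\]
which is negative for every $p\notin[0,2]$. For such $p$, and for any incomparable sets with $I\cap J\ne\emptyset$, Lemma~\ref{lem-weak} gives real matrices arbitrarily close to $\Id$ whose defect has either sign. So for $m\ge3$ and every $p\notin[0,2]$, both submodularity and supermodularity of $I\mapsto\tr A[I]^p$ can fail. This completes Table~1 of~\cite{FG13}.
\end{example}

\begin{example}
Let $T$ be a tree on $[m]$, let $f\in\cF_2(\cE)$ and $A\in\rH_m(\cE)$. Grow $T$ one leaf at a time. At each step, apply Theorem~\ref{theo-main} with $I$ the set of vertices already present and $J$ the new edge. Since $|I\cap J|=1$, summing gives
\[
\tr f(A)\ge\sum_{\{i,j\}\in T}\tr f(A[\{i,j\}])-\sum_{i=1}^m(\deg_T(i)-1)f(a_{ii}).
\]
For $f=-\log$ this is one of the spanning tree inequalities of Johnson and Barrett~\cite{JB85}.
\end{example}

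Table~\ref{table} lists the exact conditions obtained above. In each row, the condition is necessary and sufficient for~\eqref{e-main} to hold for all hermitian matrices of the stated kind with spectrum in $\cE$.

\begin{table}[htbp]
\centering
\begin{tabular}{l|l|l}
Sets and matrices & Condition on $f$ & Reference\\\hline
$I\cap J=\emptyset$ & $f$ convex & classical\\
$|I\cap J|=k$ & $f'$ is $(k+1)$-monotone & Theorem~\ref{theo-main}\\
$A[I\cap J]=C$ prescribed & $\Lambda_{f'}(x,\lambda_1,\dots,\lambda_d)\succeq0$ for all $x$ & Theorem~\ref{theo-sharp}\\
all $I,J\subset[m]$, $m\ge2$ fixed & $f'$ is $(m-1)$-monotone & Corollary~\ref{coro-m}\\
all $I,J$ and all $m$ & $f'$ operator monotone & \cite{AHP10,FG13,LS14,BBD26}
\end{tabular}
\caption{Exact conditions for supermodularity, for smooth $f$ on an open interval $\cE$. In the first three rows, $I$ and $J$ are fixed incomparable sets.}\label{table}
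\end{table}

\end{document}
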